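# Arbitrary announcements on topological spaces: a sound axiomatization and the spaces for which it is complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ditmarsch, Knight and Özgün proposed an infinitary axiomatization of the multi-agent topological logic of knowledge, interior and arbitrary announcements. We show that, for two or more agents, it axiomatizes the logic of Alexandrov spaces and is unsound for topological spaces in general. We give an axiomatization in the same language that is sound and complete for all spaces, and we determine exactly the single spaces for which it is complete. These include the rationals, but no Baire space. On Euclidean spaces and the Cantor space, validity is $\Pi^1_2$-complete.

## 1 Introduction

Moss and Parikh [14] model the effort of learning as the passage to a smaller neighbourhood of the actual state. Bjorndahl [5] treats public announcements in the same way: announcing $\varphi$ restricts attention to the interior of its truth set. Balbiani et al. [2] introduce a modality $\Box$ that quantifies over announcements. In [7], van Ditmarsch, Knight and Özgün combine these ideas in the multi-agent logic $APAL_{int}$, with language
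$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_i\varphi\mid \mathit{int}\,\varphi\mid[\varphi]\varphi\mid\Box\varphi .$$
Their main theorem states that an axiomatization with one infinitary rule, (DR5), is sound and complete for all their topological models.

The natural strengthening is completeness for a single familiar space, as in the theorem of McKinsey and Tarski [13] that S4 is the logic of the real line. We settle this question for every space. It turns out that the theorem of [7] must first be corrected. The rule (DR5) passes from the formulas $\varphi\to\mathit{int}[\psi]\chi$, for all $\psi$, to $\varphi\to\mathit{int}\,\Box\chi$. It thus treats interior as if it commuted with certain infinite intersections. For two or more agents we prove the following.

1. The axiomatization of [7] is sound and complete for Alexandrov spaces, and unsound for arbitrary spaces (Theorem 12).
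2. Replacing (DR5) by two other rules gives a sound and complete axiomatization for arbitrary spaces, and for $\mathbb Q$ alone (Theorem 16).
3. The new system is complete for a space $X$ exactly when an open subspace of $X$ has a *splitting map* into $\mathbb Q$ (Theorem 17). For a zero-dimensional separable metrizable space, this means that $X$ is not a Baire space.
4. Validity on $\mathbb R^n$, on the Cantor space and on the irrationals is $\Pi^1_2$-complete (Theorem 19). So no recursive system of infinitary rules axiomatizes these logics.

Section 2 presents the logic and a construction by which $\Box$ quantifies over closed sets. Section 3 treats the axiomatizations and their soundness, and Section 4 treats completeness. Section 5 discusses related work.

## 2 The logic $APAL_{int}$

Throughout, $\mathit{Prop}$ is a countably infinite set of variables, and the finite set of agents contains two distinct agents $a$ and $b$.

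### 2.1 Syntax

**Definition 1.** Formulas are as displayed above. The duals of $K_i,\mathit{int},[\psi],\Box$ are $\hat K_i,\mathit{cl},\langle\psi\rangle,\Diamond$. The set of $\Box$-free formulas is $\mathcal L_0$. A formula is *local* if it is built from variables by Boolean connectives and $\mathit{int}$. The *necessity forms* [9] are
$$\xi::=\sharp\mid\varphi\to\xi\mid K_i\xi\mid\mathit{int}\,\xi\mid[\varphi]\xi ,$$
and $\xi(\chi)$ is the result of putting $\chi$ for $\sharp$. A necessity form is *plain* if it is generated without the clause $\mathit{int}\,\xi$.

The reduction axioms of [7] are:

- (R1) $[\varphi]p\leftrightarrow(\mathit{int}\,\varphi\to p)$
- (R2) $[\varphi]\neg\psi\leftrightarrow(\mathit{int}\,\varphi\to\neg[\varphi]\psi)$
- (R3) $[\varphi](\psi\wedge\chi)\leftrightarrow[\varphi]\psi\wedge[\varphi]\chi$
- (R4) $[\varphi]\mathit{int}\,\psi\leftrightarrow(\mathit{int}\,\varphi\to\mathit{int}[\varphi]\psi)$
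- (R5) $[\varphi]K_i\psi\leftrightarrow(\mathit{int}\,\varphi\to K_i[\varphi]\psi)$
- (R6) $[\varphi][\psi]\chi\leftrightarrow[\neg[\varphi]\neg\mathit{int}\,\psi]\chi$

We adapt the complexity measure of [3, 7]. The size $\mathrm{sz}$ is 1 on variables, is additive over $\wedge$, and grows by 1 under $\neg,K_i,\mathit{int},\Box$. The depth $\mathrm{dp}$ is 0 on variables, takes maxima over $\wedge$, grows by 1 under $\Box$, and is unchanged by $\neg,K_i,\mathit{int}$. For announcements,
$$\mathrm{sz}([\varphi]\psi)=\mathrm{sz}(\varphi)+4\,\mathrm{sz}(\psi),\qquad \mathrm{dp}([\varphi]\psi)=\mathrm{dp}(\varphi)+\mathrm{dp}(\psi).$$
Comparing $(\mathrm{dp},\mathrm{sz})$ lexicographically gives a well-founded order on formulas.

**Lemma 2.**

1. Proper subformulas of a formula are smaller than it.
2. The right side of each of (R1)–(R6) is a Boolean combination of formulas smaller than the left side.
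3. If $\psi\in\mathcal L_0$ and $\xi$ is $\sharp$ or $[\varphi]\sharp$, then $\xi([\psi]\chi)$ is smaller than $\xi(\Box\chi)$.

*Proof.* In the first two items the depth does not increase and the size drops. For (R6) this amounts to $9+4\,\mathrm{sz}(\chi)<16\,\mathrm{sz}(\chi)$. In the third item the depth drops. ∎

### 2.2 Background

We write $\mathrm{Int}$ and $\mathrm{Cl}$ for interior and closure. A space is *Alexandrov* if all intersections of open sets are open, and *Baire* if no nonempty open set is a countable union of nowhere dense sets. By Sierpiński's theorem, every nonempty countable metrizable space without isolated points is homeomorphic to $\mathbb Q$. One such space is the tree $\omega^{<\omega}$, with the topology generated by the cones $T_s=\{t: t\text{ extends }s\}$ and their complements.

**Definition 3.** A *splitting map* of a space $X$ is a continuous map $f:O\to\mathbb Q$, with $O\subseteq X$ nonempty and open, that has the following property. For every $q\in f(O)$ there are disjoint sets $A_q^0,A_q^1\subseteq\mathbb Q\setminus\{q\}$, with no accumulation point in $\mathbb Q$ other than $q$, such that
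$$f^{-1}(q)\subseteq \mathrm{Cl}\,f^{-1}(A^0_q)\cap\mathrm{Cl}\,f^{-1}(A^1_q).$$

The identity on $\mathbb Q$ is a splitting map: use the sequences $q+1/n$ and $q-1/n$.

### 2.3 Structures

**Definition 4.** A *model* $M$ consists of a nonempty space $D$, a valuation, and for each agent an equivalence relation $\sim_i$ whose classes $[x]_i$ are open. It is a model *on* $X$ if $D$ is an open subspace of $X$. The open sets $\bigcap_i[x]_i$ are its *cells*. For open $U\subseteq D$, the restriction of $M$ to $U$ is $M|U$.

This is a change of notation from the topo-models of [7]. A neighbourhood function $\theta$ on $X$ amounts to an open set $D=\mathit{Dom}(\theta)$ with open partitions $[x]_i=\theta(x)(i)$. Truth at $(x,\theta)$ depends only on these data and the valuation. Conversely, any such $\theta$ and its restrictions to open sets form a neighbourhood function set.

### 2.4 Semantics

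Write $[\![\varphi]\!]$ for the truth set of $\varphi$ in $M$. Variables and Boolean connectives are interpreted as usual, and
$$\begin{array}{lcl}
M,x\models K_i\varphi&\text{iff}&[x]_i\subseteq[\![\varphi]\!],\\
M,x\models \mathit{int}\,\varphi&\text{iff}&x\in\mathrm{Int}[\![\varphi]\!],\\
M,x\models[\varphi]\psi&\text{iff}&x\in\mathrm{Int}[\![\varphi]\!]\text{ implies }M|\mathrm{Int}[\![\varphi]\!],x\models\psi,\\
M,x\models\Box\varphi&\text{iff}&M,x\models[\psi]\varphi\text{ for all }\psi\in\mathcal L_0.
\end{array}$$

We call the sets $[\![\mathit{int}\,\psi]\!]$ with $\psi\in\mathcal L_0$ *definable*. They form a countable family, closed under finite unions and intersections. The reduction axioms are valid [7], so announcements can be eliminated from $\mathcal L_0$-formulas. If $U$ is definable in $M$, then every set definable in $M|U$ is definable in $M$, as in (R6). Hence a true formula $\Box\varphi$ remains true in definable restrictions. Local formulas keep their truth values in all open restrictions.

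**Definition 5.** A set $\Gamma$ of formulas is *regular* if it respects $\neg$ and $\wedge$, contains all instances of (R1)–(R6), and satisfies, for $\xi=\sharp$ and $\xi=[\varphi]\sharp$,
$$\xi(\Box\chi)\in\Gamma\iff\xi([\psi]\chi)\in\Gamma\text{ for all }\psi\in\mathcal L_0.$$

The theory of a point in a model is regular.

**Lemma 6 (Truth Lemma).** Suppose each point $x$ of a model is labelled with a regular set $\Gamma_x$ so that:

- (L1) $p\in\Gamma_x$ iff $p$ is true at $x$;
- (L2) $K_i\varphi\in\Gamma_x$ iff $\varphi\in\Gamma_y$ for all $y\sim_i x$;
- (L3) $\mathit{int}\,\varphi\in\Gamma_x$ iff $x\in\mathrm{Int}\{y:\varphi\in\Gamma_y\}$.

Then $\Gamma_x$ is the theory of $x$.

*Proof.* Use induction on the order of Lemma 2. Variables, $K_i\varphi$ and $\mathit{int}\,\varphi$ are covered by (L1)–(L3). For any other formula, membership in a regular set is determined by the smaller formulas, in the same way for all regular sets. ∎

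### 2.5 Example: quantifying over closed sets

All our negative results rest on the following construction. Fix $k\ge1$ and variables $p_0,\dots,p_k,r$. The formulas $s_j=\mathit{int}(p_j\wedge\bigwedge_{j'\neq j}\neg p_{j'})$ define disjoint open sets. Put $m=s_0$ and, for $1\le j\le k$,
$$\begin{aligned}
\ell_j&=s_j\wedge\neg r, &\lambda_j&=\ell_j\wedge\hat K_b(s_j\wedge r),\\
\mu_j&=\Box\big(\lambda_j\to\Diamond(\lambda_j\wedge\hat K_a(\ell_j\wedge\neg\lambda_j))\big), & h_j&=\hat K_a(\lambda_j\wedge\mu_j),\\
\alpha_j&=\Box\hat K_b(m\wedge\neg h_j).
\end{aligned}$$
Informally, $\mu_j$ detects points whose $\mathcal L_0$-theory is a limit of other theories, and $h_j$ records whether an $a$-class contains such a point. An announcement can switch $h_j$ off in selected classes. Then $\alpha_j$ defines a closure of the set where $h_j$ is off.

Let $\mathrm{Reg}_k$ be the conjunction of $m$ and the following formulas, for $i\ne b$ and $1\le j\le k$:
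$$K_b(m\to\hat K_is_1)\wedge\Box\big(\hat K_b(m\wedge\hat K_is_1)\to K_b(m\to\hat K_is_1)\big),\tag{1}$$
$$K_bK_a\big(\Diamond(\lambda_j\wedge\mu_j)\to\mu_j\big).\tag{2}$$

**Lemma 7.** Let $M,w\models\mathrm{Reg}_k$ and $R=[w]_b\cap[\![m]\!]$. To each definable $U$ one can assign sets $F_1(U),\dots,F_k(U)$, closed in $R$, such that:

(a) for $y\in R\cap U$, we have $M|U,y\models\alpha_j$ iff $y\in F_j(U)$;

(b) for all definable $U_1,\dots,U_k$ there is a definable $U\supseteq R$ with $F_j(U)=F_j(U_j)$ for all $j$.

*Proof.* First, each $K_i\eta$ with $\eta\in\mathcal L_0$ is constant on $R$. This is clear for $i=b$. Let $i\neq b$, and suppose $K_i\eta$ holds at $z\in R$ but fails at $z'\in R$. After announcing $m\vee(s_1\wedge K_i\eta)$, the formula $\hat K_is_1$ holds at $z$ and fails at $z'$, contrary to (1). As $R$ is open, it follows that every $\mathcal L_0$-formula agrees on $R$ with a local formula.

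For definable $U$ put
$$\begin{aligned}Z_j(U)&=\{z\in R:\text{no }e\in[z]_a\cap U\text{ satisfies }\lambda_j\wedge\mu_j\text{ in }M|U\},\\
F_j(U)&=\{y\in R:\text{every definable set containing }y\text{ meets }Z_j(U)\}.\end{aligned}$$
Clearly $F_j(U)$ is closed in $R$. A point $z\in R\cap U$ satisfies $\neg h_j$ in $M|U$ iff $z\in Z_j(U)$.

Let $z\in R$ and $e\in[z]_a\cap U$. By (2) and the persistence of $\Box$-formulas, $e$ satisfies $\lambda_j\wedge\mu_j$ in $M|U$ iff it satisfies $\lambda_j$ in $M|U$ and $\mu_j$ in $M$. Hence $Z_j(U)$ depends only on $U\cap[\![s_j]\!]$, and it grows when $U$ shrinks. So (b) holds with $U=[\![m]\!]\cup\bigcup_j(U_j\cap[\![s_j]\!])$.

For (a), suppose $y\in F_j(U)$, and let $U'\ni y$ be definable in $M|U$. Then $U'$ is definable in $M$, so it meets $Z_j(U)\subseteq Z_j(U')$. Thus $M|U',y\models\hat K_b(m\wedge\neg h_j)$, which proves $\alpha_j$.

If $y\notin F_j(U)$, there is a local $\beta$ such that $[\![\mathit{int}\,\beta]\!]$ contains $y$ and misses $Z_j(U)$. Announce $(m\wedge\mathit{int}\,\beta)\vee s_j$ in $M|U$. The resulting set $U'$ contains $y$ and misses $Z_j(U')=Z_j(U)$. So $\alpha_j$ fails at $y$. ∎

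We call the countable family $\mathcal F_j=\{F_j(U):U\text{ definable}\}$ the $j$-th *register*. A member is *proper* if it differs from $R$.

A *term* is built from set variables $F_1,\dots,F_k$ and propositional variables by Boolean operations and interior, all taken in $R$. A *basic statement* about $y\in R$ has the form

> there are $F_1\in\mathcal F_1,\dots,F_k\in\mathcal F_k$ such that $y\in\tau_0$ and $\tau_1,\dots,\tau_n$ are nonempty,

where the $\tau_l$ are terms. Putting $\alpha_j$ for $F_j$, it is expressed by
$$\Diamond\Big(\tau_0(\bar\alpha)\wedge\bigwedge_{l\ge1}\hat K_b(m\wedge\tau_l(\bar\alpha))\Big).$$
Indeed, $R\cap U$ is open, so by Lemma 7(a) the truth set of $\tau(\bar\alpha)$ in $M|U$ agrees on $R\cap U$ with the value of $\tau$ at $F_1(U),\dots,F_k(U)$. By Lemma 7(b), every tuple arises from some $U\supseteq R$.

Expressible statements are closed under Boolean connectives. They are also closed under "for all $y\in R$", by $K_b(m\to\cdot)$, and "for all $y$ in some neighbourhood", by $\mathit{int}$.

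The next lemma shows that the registers can be prescribed.

**Lemma 8.** Let $T$ be a nonempty space with a countable base $B_0,B_1,\dots$. For $1\le j\le k$ and $g\in\omega$, let $F_{j,g}\subseteq T$ be a countable closed set that misses the boundary of every $B_n$. There is a model, whose space is a countable sum of copies of $T$ and isolated points, with a $b$-class $R\subseteq[\![m]\!]$ and a map $\pi:R\to T$ such that:

- $R$ is the sum of $T$ and a set of isolated points, and $\pi$ is the identity on $T$;
- $\mathrm{Reg}_k$ holds on $R$, and for each $n$ a variable $t_n$ defines $\pi^{-1}(B_n)$ on $R$;
- $\mathcal F_j$ consists of $\emptyset$, $R$ and the sets $\pi^{-1}(F_{j,g})$.

*Proof.* The model has two *rows*, and *columns* $c_*$ and $c_{j,g}$.

- The first row, $R$, consists of $T$, placed in column $c_*$, and a discrete copy of each $F_{j,g}$, placed in column $c_{j,g}$. The map $\pi$ sends copies to originals.
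- The second row contains a copy of $T$ in each column $c_{j,g}$.
- Outside the rows, each column contains its own isolated *gates* $e_{j,g,n}$ for $1\le j\le k$, $g\in\omega$ and $n\le\omega$. The one exception is that $c_{j,g}$ lacks $e_{j,g,\omega}$.
- Each gate has an isolated *partner*, which lies in no row or column.

The $b$-classes are the rows and the gate–partner pairs. For $i\ne b$, the $i$-classes are the columns and the singletons of partners. The variable $p_0$ holds on the rows, $t_n$ at the copies of points of $B_n$, and $r$ at the partners. At $e_{j,g,n}$ and its partner, the variables $p_j$, $u_g$ and, if $n<\omega$, $v_n$ hold. No other variables hold.

*Every $\mathcal L_0$-formula is equivalent in this model to a local one.* Let $\beta$ be local. An isolated copy of $x\in F_{j,g}$ agrees with $x$ on $\beta$, since the finitely many variables of $\beta$ are constant near $x$. Also, $e_{j,g,\omega}$ agrees on $\beta$ with $e_{j,g,n}$ for all large $n$. So $K_a\beta$ has the same value in all columns, and $K_b\beta$ has the same value in both rows. At partners, $K_a\beta$ is equivalent to $\beta$. At gates and partners, $K_b\beta$ is equivalent to $\beta[r:=\top]\wedge\beta[r:=\bot]$. These regions are defined by $r$ and $p_0$, so the claim follows by induction.

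Consequently a definable set $U$ treats all copies of a gate alike, and likewise their partners. If it contains $e_{j,g,\omega}$, it contains $e_{j,g,n}$ for all large $n$. So either all columns or none meet $U\cap[\![s_1]\!]$, which gives (1).

*In $M|U$, the formula $\lambda_j\wedge\mu_j$ holds exactly at those gates $e_{j,g,\omega}$ whose partners are in $U$.* Suppose $\lambda_j$ holds at $e=e_{j,g,n}$. If $n<\omega$, announcing $p_j\wedge u_g\wedge v_n$ preserves $\lambda_j$ at $e$ and leaves $e$ as the only $\ell_j$-point in its column. So $\mu_j$ fails. If $n=\omega$, every definable set containing $e$ and its partner contains some $e_{j,g,n'}$ with $n'<\omega$ in the same column. Announcing $\neg(r\wedge v_{n'})$ then witnesses the diamond in $\mu_j$. This proves the claim, and with it (2).

Finally, let $G$ be the set of $g$ for which $U$ contains $e_{j,g,\omega}$ and its partner. Then $Z_j(U)$ is $R$ if $G=\emptyset$, the discrete copy of $F_{j,g}$ if $G=\{g\}$, and empty otherwise. These cases are obtained by announcing $\bot$, $u_g$ and $\top$. The definable sets meet $R$ in preimages of open subsets of $T$, among them all $B_n$. Hence $F_j(U)=\pi^{-1}(\mathrm{Cl}\,\pi(Z_j(U)))$. ∎

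## 3 Axiomatization

Let $\mathsf H_0$ consist of:

- propositional logic, S5 for each $K_i$, and S4 for $\mathit{int}$;
- $K_i\varphi\to\mathit{int}\,\varphi$ and (R1)–(R6);
- $\Box\varphi\to[\psi]\varphi$ for $\psi\in\mathcal L_0$;
- necessitation and distribution for each $[\psi]$.

This system is sound. The system $\mathsf H$ of [7] adds the following rule, for every necessity form $\xi$.

> **(DR5)** From $\xi([\psi]\chi)$ for all $\psi\in\mathcal L_0$, infer $\xi(\Box\chi)$.

We read the misprinted axiom ($K$-5) of [7] as the usual one. Distribution for $[\psi]$ is not listed there, but it is derivable. Under the hypothesis $\mathit{int}\,\psi$ it follows from (R2) and (R3). Moreover, $\neg\mathit{int}\,\psi\to[\psi]\chi$ follows for all $\psi$ by induction on $\chi$, using (R1)–(R6) and, for $\Box$, also (DR5).

**Proposition 9.** The rule (DR5) does not preserve validity.

*Proof.* Take $k=1$ and put
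$$\chi=\neg\big(\alpha_1\wedge\hat K_b(m\wedge\neg\alpha_1)\big),\qquad\varphi=\mathrm{Reg}_1\wedge\Box\chi.$$
On $R$, the formula $\Box\chi$ says that no proper member of $\mathcal F_1$ contains the current point.

We claim that $\varphi\to\mathit{int}[\psi]\chi$ is valid for every $\psi\in\mathcal L_0$. Let $M,w\models\varphi$ and $F=F_1([\![\mathit{int}\,\psi]\!])$. If $F=R$, then $[\psi]\chi$ holds throughout $R$. Otherwise $w\notin F$, and $[\psi]\chi$ holds throughout the open set $R\setminus F$.

Now apply Lemma 8 to the convergent sequence $T=\omega+1$, with a clopen base and $F_{1,g}=\{g\}$. Then $\Box\chi$ holds at $\omega$ and fails at every $g<\omega$. So $\varphi\to\mathit{int}\,\Box\chi$ fails at $\omega$. ∎

To obtain a sound rule, we allow $\mathit{int}$ above $\sharp$ only in contexts that describe cells. A *diagram* $\delta$ is a finite rooted tree whose edges are labelled with agents, and whose nodes carry nonempty finite lists of formulas, called *entries*. Let $d$ be a variable. Suppose the root has entries $\varphi_1,\dots,\varphi_n$ and is joined by edges $i_1,\dots,i_l$ to subdiagrams $\delta_1,\dots,\delta_l$. Put
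$$\delta^d=\bigwedge_{j\le n}\mathit{cl}\langle d\rangle\varphi_j\ \wedge\ \bigwedge_{j\le l}\hat K_{i_j}\delta_j^d .$$
We write $\delta(\varphi)$ to single out one entry $\varphi$.

**Definition 10.** The system $\mathsf H^*$ is $\mathsf H_0$ with the following two rules.

> **(Fr)** From $[d]\varphi$ infer $\varphi$, if the variable $d$ does not occur in $\varphi$.
>
> **(DR5\*)** From $\neg\delta^d(\neg\xi([\psi]\chi))$ for all $\psi\in\mathcal L_0$, infer $\neg\delta^d(\neg\xi(\Box\chi))$, if $\xi$ is plain.

**Proposition 11.** $\mathsf H^*$ is sound for all models.

*Proof.* For (Fr), suppose $\varphi$ fails at $x$ under a valuation $V$. Choose a bijection $\sigma:\mathit{Prop}\setminus\{d\}\to\mathit{Prop}$ that fixes the variables of $\varphi$. Put $V'(p)=V(\sigma p)$, and let $V'$ make $d$ true everywhere. Every open restriction has the same definable sets under $V$ and $V'$. By induction, formulas in the variables of $\varphi$ have the same truth values under both. So $[d]\varphi$ fails at $x$ under $V'$.

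For (DR5\*), say that a diagram is *realized* in a model if its nodes can be mapped to cells so that each entry is true somewhere in the cell of its node, and the cells at the ends of an $i$-edge lie in one $i$-class. We claim that $\delta^d$ is satisfiable iff $\delta$ is realized in a model where $d$ is true everywhere.

Suppose $\delta^d$ is true at a point of $N$. Choose a witnessing point for each node. Its cell is open, so for each entry $\varphi$ it contains a point satisfying $\langle d\rangle\varphi$. Thus $\delta$ is realized in $N|\mathrm{Int}[\![d]\!]$.

Conversely, let $\delta$ be realized in $M$, with $d$ true everywhere. Add to each cell $C$ a new point $x_C$ at which $d$ is false. Declare a set open if its trace on $M$ is open and it includes $C$ whenever it contains $x_C$. This is a model, and announcing $d$ in it gives back $M$. Moreover, $x_C$ satisfies $\mathit{cl}\langle d\rangle\varphi$ whenever $\varphi$ holds in $M$ somewhere in $C$. So $\delta^d$ holds at the new point of the root's cell.

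For plain $\xi$, induction on $\xi$ shows that $\xi(\Box\chi)$ holds at a point iff all $\xi([\psi]\chi)$ do. So a realization of $\delta(\neg\xi(\Box\chi))$ also realizes $\delta(\neg\xi([\psi]\chi))$ for some $\psi\in\mathcal L_0$. By the claim, the rule preserves validity. ∎

## 4 Completeness

### 4.1 Alexandrov spaces

**Theorem 12.** $\mathsf H$ is sound and complete for models on Alexandrov spaces. It is not sound for all models.

*Proof.* In an Alexandrov space and its open subspaces, interior commutes with arbitrary intersections. So the last observation in the proof of Proposition 11 holds there for all necessity forms. This gives soundness.

A *theory* is a set that contains the theorems of $\mathsf H$ and is closed under modus ponens and (DR5). We use the Lindenbaum lemma of [2] and [7, Section 4.2], whose proof is syntactic: if a theory $x$ omits $\varphi$, then $x\cup\{\neg\varphi\}$ extends to a maximal consistent theory. Such theories respect the Boolean connectives, and hence are regular.

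If $x$ is a theory, so are $x_i=\{\varphi:K_i\varphi\in x\}$ and $x_\circ=\{\varphi:\mathit{int}\,\varphi\in x\}$. The latter uses the $\mathit{int}$ clause for necessity forms. On maximal consistent theories, put $x\sim_iy$ iff $x_i\subseteq y$, and $x\le y$ iff $x_\circ\subseteq y$. By the axioms, each $\sim_i$ is an equivalence relation and $\le$ is a preorder included in it.

Take the upsets of $\le$ as open sets, use the canonical valuation, and label each $x$ with itself. The Lindenbaum lemma gives (L2) and (L3). So Lemma 6 gives completeness.

The valid premises in Proposition 9 are therefore provable in $\mathsf H$. Hence so is their invalid conclusion. ∎

### 4.2 All spaces, and the rationals

**Definition 13.** A *quasi-model* is a nonempty countable set $W$ with equivalence relations $\sim_i$ and regular labels $\Gamma_w$ that contain the theorems of $\mathsf H_0$. With ${\approx}=\bigcap_i{\sim_i}$, we require:

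- (Q1) $K_i\varphi\in\Gamma_w$ iff $\varphi\in\Gamma_v$ for all $v\sim_iw$;
- (Q2) if $\mathit{cl}\,\varphi\in\Gamma_w$, then $\varphi\in\Gamma_v$ for some $v\approx w$.

**Lemma 14.** Every satisfiable set of formulas, and every $\mathsf H^*$-consistent formula, is contained in a label of some quasi-model.

*Proof.* In a model, the theories of the points satisfy (Q1), and they satisfy (Q2) because cells are open. A countable subset closed under witnesses gives the first claim.

Now let $\varphi_0$ be consistent. Choose $d$ not occurring in it, and write $E\varphi$ for $\mathit{cl}\langle d\rangle\varphi$. This is a normal diamond. By (R2), (R4) and (R5), the formulas $\langle d\rangle\hat K_i\varphi$, $\langle d\rangle\mathit{cl}\,\varphi$ and $\langle d\rangle K_i\varphi$ provably imply $\hat K_i\langle d\rangle\varphi$, $\mathit{cl}\langle d\rangle\varphi$ and $K_i[d]\varphi$, respectively. Using $\varphi\to\mathit{cl}\,\varphi$ and $\mathit{cl}\,\varphi\to\hat K_i\varphi$, we obtain the theorems
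$$E\hat K_i\varphi\to\hat K_iE\varphi,\qquad E\,\mathit{cl}\,\varphi\to E\varphi,\qquad\neg(\hat K_iEK_i\varphi\wedge\hat K_iE\neg\varphi).\tag{3}$$

Call $\delta$ *consistent* if $\mathsf H^*$ does not prove $\neg\delta^d$. The one-node diagram with entry $\varphi_0$ is consistent. Otherwise $[d]\neg\varphi_0$ would be provable, and then $\neg\varphi_0$ by (Fr).

If $\eta$ is an entry of a consistent diagram, each of the following steps can be performed so as to preserve consistency.

1. Given $\varphi$, replace $\eta$ by one of $\eta\wedge\varphi$ and $\eta\wedge\neg\varphi$.
2. If $\vdash\eta\to\neg\xi(\Box\chi)$ with $\xi$ plain, replace $\eta$ by $\eta\wedge\neg\xi([\psi]\chi)$ for some $\psi\in\mathcal L_0$.
3. If $\vdash\eta\to\hat K_i\varphi$, attach to the node of $\eta$ a new $i$-child with entry $\varphi$.
4. If $\vdash\eta\to\mathit{cl}\,\varphi$, add $\varphi$ as a new entry of the same node.

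For step 1, $\delta^d$ distributes over a disjunction in any entry. For step 2, $\eta$ is equivalent to $\neg(\eta\to\xi(\Box\chi))$, so (DR5\*) applies with the plain form $\eta\to\xi$. Steps 3 and 4 use (3).

Perform these steps in an $\omega$-sequence that eventually attends to every entry position and every applicable step. Let $W$ be the set of positions. Let $\Gamma_w$ consist of the formulas provably implied by the entry at $w$ at some stage. Put $w\sim_iv$ if their nodes are joined by a possibly empty path of $i$-edges.

All entries are consistent, so steps 1 and 2 make the labels regular. Step 4 gives (Q2), and step 3 gives the right-to-left direction of (Q1). For the other direction, suppose $w\sim_iv$, $K_i\varphi\in\Gamma_w$ and $\neg\varphi\in\Gamma_v$. At a late enough stage, the formula of the subdiagram at the top of the joining path implies $\hat K_iEK_i\varphi\wedge\hat K_iE\neg\varphi$. By (3), the whole diagram is then inconsistent, a contradiction. ∎

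**Lemma 15.** Suppose $X$ has a splitting map. For every quasi-model there is a model on $X$ in which each $\Gamma_w$ is the theory of a point.

*Proof.* Let $f:O\to\mathbb Q$ be a splitting map, and enumerate $Y=f(O)$ in type $\omega$. By continuity, $Y$ has no isolated points.

*A tree on $Y$.* Each node $q$ will have a clopen neighbourhood $Y_q\subseteq Y$. The root $q_*$ is arbitrary, with $Y_{q_*}=Y$. Given $q$ and $Y_q$, define its children $q_0,q_1,\dots$ recursively. Let $q_n$ be the first point of
$$Y_q\setminus(\{q\}\cup Y_{q_0}\cup\dots\cup Y_{q_{n-1}}).$$
Let $Y_{q_n}$ be a clopen neighbourhood of $q_n$ within this set that misses $(A^0_q\cup A^1_q)\setminus\{q_n\}$.

The sets $Y_{q_n}$ partition $Y_q\setminus\{q\}$, and every point of $(A_q^0\cup A_q^1)\cap Y_q$ is a child of $q$. Every $y\in Y$ becomes a node. Otherwise there would be an infinite branch of nodes $q$ with $y\in Y_q$, along which the number of points of $Y_q\setminus\{q\}$ preceding $y$ strictly decreases.

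Give a child of $q$ colour 1 if it is in $A^1_q$, and colour 0 otherwise. Since $f^{-1}(Y_q)$ is open, for each colour we have
$$f^{-1}(q)\subseteq\mathrm{Cl}\,f^{-1}(\{\text{children of }q\text{ of that colour}\}).\tag{4}$$

*Labelling the tree.* List the formulas as $\varphi_0,\varphi_1,\dots$, each infinitely often. Each node other than $q_*$ receives a triple $(w,c,\gamma)$ with $w\in W$, $c\in\omega$ and $\mathit{int}\,\gamma\in\Gamma_w$. The children of $q_*$ receive triples $(w,0,\top)$, with every $w$ used.

Suppose $q$ has $(w,c,\gamma)$. For its child $q_n$, let $\gamma'$ be the conjunction of $\gamma$ and all $\varphi_j$ with $j\le n$ and $\mathit{int}\,\varphi_j\in\Gamma_w$. Then $\mathit{int}\,\gamma'\in\Gamma_w$.

- If $q_n$ has colour 1, it receives $(w,c+1,\gamma')$.
- If it has colour 0 and $\mathit{int}\,\varphi_c\in\Gamma_w$, it receives $(w,0,\gamma')$.
- Otherwise $\mathit{cl}(\mathit{int}\,\gamma'\wedge\neg\varphi_c)\in\Gamma_w$, by S4. Then $q_n$ receives $(v,0,\gamma')$, where $v$ is a witness given by (Q2).

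*The model.* Let $D=f^{-1}(Y\setminus\{q_*\})$. Map $x\in D$ to the first coordinate of the triple at $f(x)$. This map is onto $W$. Pull back the relations and labels along it, and define the valuation by (L1). The first coordinate stays in one $\approx$-class below each child of $q_*$, so the $i$-classes are open. Condition (L2) follows from (Q1) and surjectivity.

For (L3), let $q=f(x)$ have triple $(w,c,\gamma)$. If $\mathit{int}\,\varphi_j\in\Gamma_w$, then $\varphi_j$ is in the labels throughout $\{q\}\cup\bigcup_{n\ge j}Y_{q_n}$, because third coordinates only get stronger along branches. This set is a neighbourhood of $q$.

If $\mathit{int}\,\varphi\notin\Gamma_w$, choose $j\ge c$ with $\varphi_j=\varphi$. Consider the nodes reached from $q$ by $j-c$ steps of colour 1 followed by one step of colour 0. Their labels omit $\varphi$, and by iterating (4), $x$ lies in the closure of their preimage. So (L3) holds, and Lemma 6 finishes the proof. ∎

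**Theorem 16.** $\mathsf H^*$ is sound and complete for the class of all models, and for the class of models on $\mathbb Q$.

*Proof.* Combine Proposition 11 with Lemmas 14 and 15 for $X=\mathbb Q$. ∎

### 4.3 Single spaces

**Theorem 17.** There is a formula $\varphi^*$ such that, for every topological space $X$, the following are equivalent.

1. Every satisfiable set of formulas is satisfiable on $X$.
2. $\mathsf H^*$ is complete for the models on $X$.
3. $\varphi^*$ is satisfiable on $X$.
4. $X$ has a splitting map.

*Proof.* Lemmas 14 and 15 give (4)⇒(1), and Theorem 16 gives (1)⇒(2). It remains to find a satisfiable $\varphi^*$, which by soundness gives (2)⇒(3), and to prove (3)⇒(4).

Take $k=6$. For $F_j\in\mathcal F_j$ put
$$A^0=F_1\setminus F_2,\quad A^1=F_2\setminus F_1,\quad N=\mathrm{Cl}(R\setminus F_3),\quad P=\mathrm{Cl}A^0\cap\mathrm{Cl}A^1\cap F_3\cap N,$$
with closures taken in $R$. Define $N'$ and $P'$ in the same way from $F_4,F_5,F_6$. Note that $P\subseteq F_1\cap F_2$, so $P,A^0,A^1$ are pairwise disjoint.

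Let $\varphi^*$ be the conjunction of $\mathrm{Reg}_6$ and a formula saying that the current point has an open neighbourhood $O\subseteq R$ with the following properties. In (S2)–(S5), the sets $F_1,\dots,F_6$ are universally quantified.

- (S1) Every point of $O$ lies in some $P$ and in some $P'$.
- (S2) $N\cap O$ is open.
- (S3) If $P\cap P'\ne\emptyset$, then $F_j\cap O=F_{j+3}\cap O$ for $j=1,2,3$.
- (S4) If $P'$ meets one of $A^0,A^1,N$, then $P'\cap O$ is included in that set.
- (S5) If $P\neq\emptyset$ and $P'$ meets $N\setminus P$, then $O\cap N'\cap(P\cup A^0\cup A^1)\subseteq P'$.

Each condition says that certain basic statements, or their negations, hold throughout $O$. So such a formula exists.

*$\varphi^*$ is satisfiable.* Apply Lemma 8 to $T=\omega^{<\omega}$ with a clopen base. For $s\in T$, put into registers 1, 2, 3, and likewise into 4, 5, 6, the closed sets
$$\{s\}\cup\{s^\frown n:n\text{ even}\},\qquad\{s\}\cup\{s^\frown n:n\text{ odd}\},\qquad\{s\}\cup(T\setminus T_s),$$
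respectively. Take $O=T$.

No isolated point of $R$ lies in $P$. If $x\in P$, then $F_1$ and $F_2$ are nonempty and proper, $x$ is an accumulation point of both, and $x$ is a boundary point of $F_3$. Hence $P$ is nonempty exactly when all three sets come from the same $s$. In that case $P=\{s\}$ and, within $T$, we have $N=T_s$, while $A^0$ and $A^1$ are the even and odd children of $s$. Conditions (S1)–(S5) follow directly.

*(3)⇒(4).* Suppose $\varphi^*$ holds in a model on $X$. Then $O$ is open in $X$. Replace all the sets by their traces on $O$, and call the nonempty sets $P$ *blocks*.

By (S1) and (S3), two triples whose blocks share a point coincide with the same primed triple. So the blocks form a countable partition of $O$. Each block $P$ determines sets $A^0_P,A^1_P,N_P$, and these data are also given by a primed triple. By (S4), these sets are unions of blocks. By (S2), $N_P$ is clopen in $O$.

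Let $Y$ be the set of blocks and $f:O\to Y$ the projection. Give $Y$ the topology generated by the sets $f(N_P)$ and their complements. Then $f$ is continuous.

Let $P'\ne P$ be blocks. One of the clopen sets $O\setminus N_P$ and $N_{P'}$ contains $P'$ and meets $P\cup((A^0_P\cup A^1_P)\cap N_P)$ at most in $P'$. This is clear if $P'$ misses $N_P$, and follows from (S5) otherwise. So $Y$ is Hausdorff with a countable clopen base, hence metrizable. Moreover, the disjoint sets $f(A^0_P\cap N_P)$ and $f(A^1_P\cap N_P)$ have no accumulation point other than $P$.

Since $N_P$ is an open set including $P$, we have $P\subseteq\mathrm{Cl}(A^i_P\cap N_P)$ for $i=0,1$. In particular, $Y$ has no isolated points. So $Y$ is homeomorphic to $\mathbb Q$, and $f$ is a splitting map. ∎

**Corollary 18.**

(a) $\mathsf H^*$ is incomplete for every Baire space and every locally connected space.

(b) It is complete for a second countable space iff some nonempty open subspace has a continuous map into $\mathbb Q$ that is constant on no nonempty open set.

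(c) It is complete for a zero-dimensional separable metrizable space iff that space is not Baire.

*Proof.* The countably many fibres of a splitting map are closed and nowhere dense in its domain. On a locally connected space, continuous maps into $\mathbb Q$ are locally constant. This gives (a), and necessity in (b) and (c).

For (b), let $f:O\to\mathbb Q$ be such a map. Every nonempty open subset of $O$ has infinite image. Given $q\in f(O)$, list the basic open subsets of $O$ that meet $f^{-1}(q)$ as $U_1,U_2,\dots$. From $f(U_n)\cap(q-1/n,q+1/n)$ choose two new points different from $q$. Put one into $A^0_q$ and the other into $A^1_q$. This shows that $f$ is splitting.

For (c), let a nonempty open set $O$ be the union of relatively closed nowhere dense sets $N_0,N_1,\dots$. Partition each $O\setminus N_j$ into relatively clopen sets $C_{j,n}$, $n\in\omega$, possibly empty. Let $f(x)=(n_0,\dots,n_{l-1})$, where $l$ is least with $x\in N_l$ and $x\in C_{j,n_j}$ for $j<l$. Preimages of cones are clopen, so $f:O\to\omega^{<\omega}\cong\mathbb Q$ is continuous. Its fibres are nowhere dense, so (b) applies. ∎

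### 4.4 Euclidean spaces and the Cantor space

The theorems of a calculus with recursive axioms and recursive rules, each with countably many premises, form a $\Pi^1_1$ set. The next theorem therefore shows that no such calculus is sound and complete for the real line.

**Theorem 19.** Let $X$ be $\mathbb R^n$ with $n\ge1$, the Cantor space, or the irrationals. The set of formulas valid on $X$ is $\Pi^1_2$-complete.

*Proof.* We show that satisfiability on $X$ is $\Sigma^1_2$-complete.

**Upper bound.** Call the formulas $K_i\chi$ and $\mathit{int}\,\chi$ *modal*. By Lemma 2, any choice of variables and modal formulas determines a unique regular set, and membership in it is $\Delta^1_1$ in the choice. Induction shows that membership of $\chi$ depends on the chosen variables only through those that occur in $\chi$ outside announcement brackets.

A *scheme* consists of an open $D\subseteq X$, open partitions $\sim_i$ of $D$, and an open set $O_\chi\subseteq D$ for each modal $\chi$. We require each $O_{K_i\chi}$ to be a union of $i$-classes. A scheme is coded by a real.

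For $x\in D$ and $v\subseteq\mathit{Prop}$, let $\Gamma(x,v)$ be the regular set with variables $v$ and modal members $\{\chi:x\in O_\chi\}$. Call $v$ *admissible* at $x$ if $\chi\in\Gamma(x,v)$ whenever $x$ is in $O_{\mathit{int}\,\chi}$ or in some $O_{K_i\chi}$.

A formula $\varphi$ is satisfiable on $X$ iff there are a scheme and a countable set of points $x$, with admissible sets $v_x$, such that:

1. $\varphi\in\Gamma(x,v_x)$ for one of these points;
2. each basic open subset of $D$ not included in $O_{\mathit{int}\,\chi}$, and each $i$-class not included in $O_{K_i\chi}$, contains one of these points with $\chi\notin\Gamma(x,v_x)$;
3. at every point of $D$ some $v$ is admissible.

A model supplies such data through its truth sets. Conversely, choose admissible sets at the remaining points and apply Lemma 6.

Each clause of admissibility involves finitely many variables. By compactness of $2^{\mathit{Prop}}$, the quantifier over $v$ in condition 3 can therefore be replaced by number quantifiers. So all the conditions are $\Pi^1_1$ in the data, and satisfiability is $\Sigma^1_2$.

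**Lower bound.** Let $\prec^A_e$ be the binary relation on $\omega$ enumerated by the $e$-th counter machine with oracle $A$. By the normal form for analytical sets [16], the set of $e$ for which some $\prec_e^A$ is well-founded is $\Sigma^1_2$-complete. We reduce this set to satisfiability on $X$.

*Step 1: describing the machine.* Use binary relation symbols $Z$ for zero, $S$ for successor, $A$ for the oracle, $L$ for the output, $Q_s$ for the states and $C_j$ for the counters. Write $\rho(x)$ for $\rho(x,x)$. The initial configuration, the instructions and the output are described by universal implications without equality, such as
$$Q_s(t)\wedge S(t,t')\wedge C_j(t,n)\wedge S(n,n')\to C_j(t',n'),$$
$$Q_{\mathrm{out}}(t)\wedge C_1(t,n)\wedge C_2(t,n')\to L(n,n').$$
Let $\theta_e$ be their conjunction, with $\nu\ge2$ variables.

Consider a model of $\theta_e$ on $\omega$ in which $Z$ and $S$ include zero and successor. By induction on time, $L$ includes $\prec_e^A$, where $A=\{n:A(n)\}$. Conversely, for each oracle $A$ the actual run gives a model with standard $Z,S$ and with $L={\prec^A_e}$.

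*Step 2: the formula.* The *names* are the relation symbols of $\theta_e$ and three further symbols $I,G,P$. Allot $\nu$ registers to each name, and let $J=R\cap[\![\mathit{int}\,t_0]\!]$. Besides $\mathrm{Reg}_k$, the formula $\varphi_e$ says:

- (N1) A point of $J$ that lies in a proper member of one register lies in a proper member of every register. We call such points *indices*.
- (N2) Proper members of two different registers of the same name are equal if they share a point of $J$.

So for an index $l$ and a name $\rho$, all proper members containing $l$ of the registers of $\rho$ coincide. Let $\rho[l]$ be this set minus $J$. It is closed in $R$, and only countably many such sets occur.

We can now quantify existentially over up to $\nu$ indices, using the $j$-th register of each name for the $j$-th index, and over further points of $R$. If the matrix is a Boolean combination of assertions that these points, or the current point, belong to terms in the sets $\rho[l]$, the result is a disjunction of basic statements. Hence the remaining conditions are expressible.

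Let the *elements* be the pairs $(l,z)$ with $l$ an index and $z\in I[l]$. Let $\rho((l,z),(l',z'))$ hold iff $z'\in\rho[l]$.

- (N3) This structure satisfies $\theta_e$, some element satisfies $Z$, and every element has an $S$-successor.
- (N4) The current point lies in every $G[l]$. The set $\bigcup_lP[l]$ is closed in $R$ and includes every $G[l]$. If $P[l]$ meets $G[l']$, it is included in $G[l']$.
- (N5) The current point has an open neighbourhood $O\subseteq R$ such that $O\cap G[l']\subseteq\mathrm{Cl}(G[l]\setminus G[l'])$ whenever $L((l,z),(l',z'))$.

*Step 3: satisfiability implies well-foundedness.* Suppose $\varphi_e$ holds in a model on $X$. Choose elements $x_0,x_1,\dots$ with $Z(x_0)$ and $S(x_n,x_{n+1})$, and pull the relations back to $\omega$. This gives a model of $\theta_e$, and so an oracle $A$ with ${\prec_e^A}\subseteq L$.

Suppose $\prec^A_e$ has an infinite descending chain. By (N4) and (N5) there are nonempty sets $G_n$ of the form $G[l]\cap O$, closed in $O$, with $G_n\subseteq\mathrm{Cl}(G_{n+1}\setminus G_n)$. Each $G_n$ is then nowhere dense in $G_\infty$, the closure in $O$ of their union.

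The space $G_\infty$ is completely metrizable, and by (N4) it is covered by countably many closed sets $P[l]$. By the Baire category theorem, one of these includes a nonempty relatively open subset of $G_\infty$. That subset meets some $G_n$, so by (N4) it is included in $G_n$. This is a contradiction.

*Step 4: well-foundedness implies satisfiability.* Suppose $\prec^A_e$ is well-founded, with rank function $\mathrm{rk}:\omega\to\gamma$ for a countable ordinal $\gamma$. Let $T$ be the sum of countably infinitely many copies of $X$. In one copy choose a subspace $\Omega=\{o_0,o_1,\dots\}$ homeomorphic to the ordinal $\omega^\gamma+1$, with top point $w$. Choose points $l_n,z_n$ for $n\in\omega$, each in a further copy of its own.

Let $B_0$ be the union of the copies that contain the $l_n$. Complete it to a countable base by balls whose boundaries miss the countably many chosen points.

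Apply Lemma 8, filling each register of a name $\rho$ with the sets $\{l_n\}\cup\rho_n$. For a symbol of $\theta_e$, take $\rho_n=\{z_{n'}:\rho(n,n')\}$, as given by the actual run. Take $I_n=\{z_n\}$ and $P_n=\{o_n\}$, and let $G_n$ be the $\mathrm{rk}(n)$-th Cantor–Bendixson derivative of $\Omega$.

The indices are the copies of the $l_n$, and $\rho[l]=\pi^{-1}(\rho_n)$ when $\pi(l)=l_n$. The structure of elements is the model given by the run, with its elements duplicated. So (N1)–(N4) hold at $w$. Condition (N5) holds with $O=T$, because the isolated points of each derivative of $\Omega$ are dense in that derivative.

Finally, replace each isolated point of the model by a copy of $X$, whose points inherit its classes, valuation and theory. By Lemma 6, $\varphi_e$ still holds at $w$. The space is now a countable sum of copies of $X$, which is homeomorphic to an open subspace of $X$. ∎

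## 5 Comparison to other work

Our references to [7] are to the conference version. Proposition 9 applies to any presentation of this logic whose necessity forms include the $\mathit{int}$ clause. That case of the soundness proof is not written out in [7]. The results there for the two fragments without $\Box$ are unaffected. For a single agent, Baltag, Özgün and Vargas Sandoval [4] show that $\Box$ coincides with the effort modality and adds no expressive power to knowledge and interior. Our negative results thus need the second agent.

The construction in Section 2.5 uses two ideas from arbitrary announcement logic on Kripke models. Formula (1) uses $\Box$ to make states agree on all epistemic formulas, as in the undecidability proofs of [1]. The formulas $\mu_j$ and $h_j$ use $\Box$ to define a property that no announcement defines, as in the refutation of the finite model property in [6]. What we add is the use of such properties to store closed subsets of a space. Galimullin and Kuijer [8] prove $\Sigma^1_1$-hardness of satisfiability with common knowledge. Theorem 19 uses no common knowledge and draws its strength from the topology.

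Without $\Box$, strong completeness of S4 holds for every dense-in-itself metric space [11]. With the universal modality it holds for the zero-dimensional ones [10]. Lemma 15 follows the tradition of labelling a tree presentation of $\mathbb Q$, as in Kremer's completeness theorem for quantified S4 [12]. The use of Baire category against topological completeness goes back to Rasiowa and Sikorski [15], also for quantified logic.

## 6 Conclusions

The rule (DR5) captures arbitrary announcements on Alexandrov spaces. The system $\mathsf H^*$ captures them on all spaces, and on precisely those single spaces that have a splitting map. Although $\Box$ ranges over only countably many announcements, it detects Baire category, and on the real line this puts the logic beyond recursive infinitary calculi.

The system $\mathsf H^*$ is infinitary, and we have not addressed the question in [7] of a finitary axiomatization. We have also not treated the variant with S4 knowledge, or the complexity of validity on Polish spaces other than those in Theorem 19.
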